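# Exact cubic law for the entropy of a mean-field anharmonic quantum glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The KHGPS model is a mean-field glass of quartic oscillators in which interactions generate double wells. Its quantum thermodynamics has been treated either at first order in $\hbar$ or through a time-local variational approximation, which predicts a linear specific heat. Here we analyze the full non-local impurity problem at arbitrary $\hbar$. For every stable solution of the replica equations whose local susceptibility stays bounded as $T\to0$, we show that the entropy is $O(T^3)$. In the marginal phase the self-consistent bath is Ohmic. Each impurity then carries a linear entropy, but these contributions cancel exactly and leave a cubic law, whose amplitude we obtain in closed form. We prove the boundedness condition in the whole single-well phase and in an explicit part of the double-well phase. In the rest of the phase with continuous replica symmetry breaking, the condition is equivalent to a Parisi breakpoint of order $T$, a property that we leave unproved.

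## I. Introduction

Below about one kelvin, structural glasses have a specific heat linear in temperature [2]. It is usually attributed to tunneling two-level systems (TTLS) with a flat density of energy splittings [3]. Whether this picture survives interactions is a natural question for mean-field theory.

Most quantum mean-field glasses point to a cubic law instead. Schehr, Giamarchi and Le Doussal traced the cancellation of the linear term to marginal stability [4]. Schehr extended the argument beyond the semiclassical expansion for three models whose equations close on the two-point function [5]. He checked the consistency of an Ohmic solution, and the cubic amplitude remained known only at lowest order. In the transverse-field Sherrington–Kirkpatrick (TFSK) model, an Ohmic spectrum follows if the local self-energy is taken to be analytic at low frequency [6,7], and a cubic law is inferred by treating the soft modes as harmonic [7,8].

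The KHGPS model [9] is closer to the TTLS picture, because its effective potentials can be double wells. Maimbourg studied its quantum version [1], with three conclusions.

*(i)* At first order in $\hbar$, a Debye approximation holds in the replica-symmetric (RS) phase and on its boundary.

*(ii)* In the phase with replica symmetry breaking (RSB) and single wells, the cancellation of non-Debye terms could not be verified, even at that order.

*(iii)* In the RSB phase with double wells, a variational approximation gives $C_V\propto T$ above an exponentially small gap.

Ref. [1] points out that this approximation is not self-consistent. It proposes to treat the impurity as a spin-boson problem, with a bath exponent to be determined.

In this work we carry out that program without expanding in $\hbar$, truncating to two levels, or assuming a form for the bath. We settle *(ii)* at every $\hbar$, with an exact amplitude. We also show that the linear law *(iii)* is absent from the low-temperature limit of the full equations unless the impurity susceptibility diverges.

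Sec. II recalls the replica equations and states the result. Sec. III bounds the impurity cumulants. Sec. IV determines the bath and Sec. V the entropy. Sec. VI establishes the domain of validity, and Sec. VII discusses what remains open.

## II. Quantum thermodynamics and main result

### A. Replica equations

The Hamiltonian is
$$
\hat H=\sum_i\Big[\frac{\hat p_i^2}{2M}+\frac{\kappa_i}{2}\hat x_i^2+\frac{\hat x_i^4}{24}-h\hat x_i\Big]+\sum_{i<j}J_{ij}\hat x_i\hat x_j .\tag{1}
$$
The $J_{ij}$ are centered Gaussians of variance $J^2/N$, and the $\kappa_i$ are uniform on $[\kappa_m,\kappa_M]$. Ref. [1] takes $\kappa_m>0$; we allow either sign. We set $\hbar=k_B=1$. Planck's constant is restored by $M\to M/\hbar^2$, and $M$ is arbitrary.

Our starting point is the saddle-point equations of Ref. [1], Sec. II, and all our statements concern their solutions. The impurity has weight $e^{-\mathcal S}$, with
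$$
\mathcal S=\int_0^\beta\! dt\Big[\frac M2\dot x^2+\frac\kappa2x^2+\frac{x^4}{24}-Hx\Big]-\frac12\iint_0^\beta\! dt\,ds\;x(t)K(t-s)x(s).\tag{2}
$$
Let $F_{\rm imp}$ be its free energy, $\xi=\langle x\rangle$, and $g(t)=\langle x(t)x(0)\rangle_c$. The Fourier transform of $g$ at $\omega_n=2\pi nT$ is $g(\omega_n)$, and $g_0=g(\omega=0)$ is the local susceptibility.

Write $\gamma(q)=\beta y(q)$, where $y(q)$ inverts the Parisi function, whose range lies in $[q_m,q_M]$. With primes denoting $H$ derivatives,
$$
\partial_q\phi=-\tfrac{J^2}{2}(\phi''+\gamma\phi'^2),\quad \phi(q_M,H)=-F_{\rm imp},\qquad
dH_q=J^2\gamma\phi'\,dq+J\,dW_q,\quad H_0=h .\tag{3}
$$
Here $W$ is a Brownian motion, and the frozen field in (2) is $H=H_{q_M}$. An overline averages over $\kappa$ and $W$. The saddle-point conditions are
$$
K=J^2\,\overline g,\qquad \overline{\phi'(q,H_q)^2}=q\quad\text{on the range of }q(y).\tag{4}
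$$
A solution is *stable* if $J^2\,\overline{\phi''(q,H_q)^2}\le1$ on that range. In particular
$$
\lambda_R=1-J^2\,\overline{g_0^2}\ge0 ,\qquad \chi\equiv\overline{g_0}\le 1/J .\tag{5}
$$
It is *marginal* if $\lambda_R=0$, as happens throughout a fullRSB phase. The effective potential has stiffness $m=\kappa-J^2\chi$, and double wells require $m<0$.

Being a quantum autocorrelation function, $K$ has a Lehmann representation with a positive measure $\mu$ of total mass $J^2\chi$:
$$
K(\omega_n)=J^2\chi-I(\omega_n),\quad I(\omega)=\int d\mu(\nu)\frac{\omega^2}{\nu^2+\omega^2},\quad K(t)=\int d\mu(\nu)\,k_\nu(t).\tag{6}
$$
Here $k_\nu(t)=\frac\nu2\sum_{j\in\mathbb Z}e^{-\nu|t+j\beta|}$, so that $0<k_\nu\le \nu/2+T$.

The free energy is
$$
\frac FN=\frac{J^2}{4}\Big[\frac{1}{J^4}\int_0^\beta K(t)^2dt+2q_M\chi+2\int_0^{q_M} q\gamma\,dq\Big]-\overline{\phi(0,h)} .
$$
It is stationary, so it may be differentiated at fixed $\mu$, $\gamma$ and $q_M$. The entropy is therefore
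$$
\frac SN=-\partial_T\Big[\frac{T}{4J^2}\sum_nK(\omega_n)^2+\overline{F_{\rm imp}}\Big],\tag{7}
$$
where $\mu$ and the distribution of $H$ are held fixed.

### B. Statement of the result

Define $\Sigma$ and $\Pi$ by
$$
\frac1{g(\omega)}=M\omega^2+\kappa-K(\omega)+\Sigma(\omega)=\frac1{g_0}+I(\omega)+\Pi(\omega),\tag{8}
$$
so that $\Pi(\omega)=M\omega^2+\Sigma(\omega)-\Sigma(0)$. Set
$$
M^*=\frac{\Pi(\omega_1)}{\omega_1^2},\qquad B^2=\frac{\overline{g_0^2M^*}}{\overline{g_0^3}},\qquad \Delta=\frac{\lambda_R}{2J^2B\,\overline{g_0^3}},\qquad A=B^3\,\overline{g_0^3}.\tag{9}
$$
Fix the model parameters and consider stable solutions as $T\to0$. Our single hypothesis is the absence of localization:

> **(NL)** $X\equiv\sup_{\kappa,H}g_0$ stays bounded as $T\to0$.

**Result.** *Under (NL), $A$ and $B$ stay between positive constants. Let $L(\omega)=\ln(e/|\omega|)$. For $0<|\omega_n|\le1$,*
$$
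I(\omega_n)=I_*(\omega_n)+O\big(\omega_n^2L(\omega_n)\big),\qquad I_*(\omega)=B\big(\sqrt{\omega^2+\Delta^2}-\Delta\big).\tag{10}
$$
*For every $\epsilon>0$, with $n_B(\nu)=1/(e^{\beta\nu}-1)$,*
$$
\frac SN=\frac{2A}{3\pi}\int_\Delta^\infty d\nu\,(\nu^2-\Delta^2)^{3/2}\,\partial_Tn_B(\nu)+O(T^{4-\epsilon}).\tag{11}
$$
*Hence $S=O(T^3)$. For a marginal solution $I(\omega_n)\simeq B|\omega_n|$ and*
$$
\boxed{\;\frac SN=\frac{8\pi^3}{45}\,B^3\,\overline{g_0^3}\;T^3+O(T^{4-\epsilon})\;}\tag{12}
$$

Sec. VI proves (NL) whenever all effective potentials are single wells, and in part of the double-well phase.

Below, $C$ and $c$ denote positive constants independent of $T$. Paths are defined by time slicing, and the estimates are uniform in the slice width.

### C. Elementary bounds

*(i) Correlation inequalities.* Since $K(t)\ge0$, the sliced action is a $\varphi^4$ ferromagnet. We use the following known facts [10,11].

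- Griffiths: for $H\ge0$, moments of $x$ are positively correlated. They increase with $K$ and decrease with $\kappa$.
- GHS: $\xi$ is concave in $H\ge0$.
- Lebowitz: the fourth cumulant is non-positive at $H=0$.
- Ding–Song–Sun (DSS): in any field $H(t)$, of any sign, $\langle x(t)x(s)\rangle_c$ lies between zero and its zero-field value.

Thus $X=g_0(\kappa_m,0)$. It also bounds the susceptibility in any field and for any *sub-bath*, meaning a measure $\mu'\le\mu$.

*(ii) Self-energy.* Let $\mathcal O=x^3/6$ and $D=M\omega^2+\kappa-K(\omega)$, and let $\mathcal C$ denote connected correlations. Integration by parts gives $Dg+\mathcal C_{\mathcal Ox}=1$ and $D\mathcal C_{\mathcal Ox}+\mathcal C_{\mathcal{OO}}=\langle x^2\rangle/2$. Hence
$$
\Sigma(\omega)=\frac{\mathcal C_{\mathcal Ox}(\omega)}{g(\omega)}=\frac{\langle x^2\rangle}{2}-\min_z\,\mathcal C_{\mathcal O-zx,\,\mathcal O-zx}(\omega).\tag{13}
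$$
By the Lehmann representation, each autocorrelation is non-negative and decreases with $|\omega|$. Therefore $\Pi\ge M\omega^2$, $M^*\ge M$, and
$$
\frac1{M\omega^2+|\kappa|+\langle x^2\rangle/2}\le g(\omega)\le\frac1{M\omega^2+1/X}.\tag{14}
$$
Summing the upper bound over frequencies gives $g(t=0)\le C$ under (NL). It follows that $\int\nu\,d\mu\le2K(t=0)\le C$.

*(iii) Frozen fields.* The equation of motion reads $\langle x^3\rangle/6+m\xi=H$. Griffiths' inequality gives $\langle x^3\rangle\ge\xi^3$ for $H\ge0$, and $m\ge\kappa_m-J$. Thus $|\xi|\le C(1+|H|^{1/3})$.

By Itô's formula applied to (3),
$$
d\phi'=J\phi''dW,\qquad d\phi''=-J^2\gamma\phi''^2dq+J\phi'''dW .\tag{15}
$$
Since (4) holds wherever $\gamma$ varies, $J^2\int\gamma\,\overline{\phi''^2}\,dq=\int\gamma\,dq$. Hence $\chi+\int\gamma\,dq=\overline{\phi''(q_m)}\le1/J$.

The process $\phi'$ is a martingale ending at $\xi$, and $q_M=\overline{\xi^2}$. For $p\ge2$ the $L^p$ norms therefore obey $\|H\|_p\le C_p(1+\|\xi\|_p)$. As $\xi$ is sublinear in $H$, all moments of $H$ are bounded uniformly in $T$.

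Single-impurity estimates below may thus have constants that grow polynomially in $|H|$. In particular, (14) gives $\overline{g_0^3}\ge c$.

## III. Decay of the impurity cumulants

We assume (NL) in Secs. III–V. Let $u_n(t_1,\dots,t_n)$, $n\ge2$, be the cumulants of $x$ for any sub-bath and any field $H(t)$. Let $\ell$ be the length of the shortest arc of the time circle containing all the $t_i$.

We define $\|u\|$ by fixing a non-empty subset of the times, integrating $|u|$ over the others, and maximizing over the subset and the fixed times. This norm is submultiplicative when two kernels are joined by one time integration. For $0<\Lambda\le1$, put
$$
\eta(\Lambda)=\Lambda+\int d\mu(\nu)\min(1,\Lambda/\nu).
$$
We claim that, uniformly in the field,
$$
\|u_n\|\le C_n,\qquad \|\rho(\ell)\,u_n\|\le C_n\,\eta(\Lambda),\tag{16}
$$
for each of two weights:

- (a) $\rho=\min(1,\Lambda\ell)$, for any sub-bath;
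- (b) $\rho=e^{\alpha\Lambda\ell}-1$, for a sub-bath supported on $\nu\ge\Lambda$, where $\alpha>0$ is a small constant.

### A. Convex potentials

Add $\frac s2\int x^2$ to the action. At $s=s_1\equiv1+J+|\kappa_m|$ the effective stiffness is at least one. Following the Helffer–Sjöstrand method [12], we sample the path by a Langevin dynamics in an auxiliary time $\tau$.

Then $u_{n+1}=\langle r_n\rangle$, where $r_n=\delta^nx/\delta H^n$. With $I$ and $m$ those of the sub-bath,
$$
\big[\partial_\tau+M\omega^2+I(\omega)+m+s_1+x^2/2\big]\,r_n=\begin{cases}\delta(t-t_1),&n=1,\\ -\sum x\,r\,r-\sum r\,r\,r,&n\ge2.\end{cases}
$$
The sums run over partitions of the $n$ derivatives into two or three blocks, so $r_n$ is a finite sum of trees.

The Green function of the bracket describes a walk on the time circle. The walk diffuses, jumps with kernel $K(t)$, and is killed at a rate at least $1+x^2/2\ge\max(1,|x|)$. An internal line times its vertex factor, $1$ or $|x|$, is therefore dominated by the law of the killing point. A leaf is dominated by the bounded, integrable kernel $(1+M\omega^2+I)^{-1}$. This gives the first bound in (16).

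The walk dies before an independent exponential time of mean one. Its total jump rate is at most $J$, and a jump due to mode $\nu$ has an exponential law of mean length $1/\nu$. The mean weight of its largest displacement is thus $O(\eta)$ in case (a) and $O(\alpha\eta)$ in case (b).

Weight (a) is subadditive, and $1+\rho$ is submultiplicative in case (b). The second bound in (16) follows at $s=s_1$.

### B. Removing convexity

We lower $s$ to zero with the Polchinski equation, as was done for log-Sobolev inequalities in Refs. [11,13]. The partition function obeys $\partial_sZ=-\frac12\int dt\,\delta^2Z/\delta H(t)^2$. Taking $n$ field derivatives of $\ln Z$ gives
$$
-\partial_su_n=\mathcal Lu_n+\frac12\sum_{E}\int dt\;u_{|E|+1}(t,t_E)\,u_{n-|E|+1}(t,t_{E^c}).\tag{17}
$$
Here $E$ runs over the non-empty proper subsets of the $n$ times, and $\mathcal L=\int dt\,[\frac12\delta_H^2+\langle x(t)\rangle\delta_H]$.

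The operator $\mathcal L$ generates a diffusion in the space of fields, so it cannot increase $N_n(s)=\sup_H\|u_n\|$. Hence
$$
N_n(s)\le N_n(s_1)+\frac12\int_s^{s_1}ds'\sum_EN_{|E|+1}N_{n-|E|+1}.
$$
DSS and (14) give $N_2\le C$ for all $s\ge0$. For $n\ge3$ the inequality is linear in $N_n$, with coefficient $nN_2$, and its source involves only lower orders. Gronwall's lemma and induction prove the first bound.

The weighted norms $D_n$ obey linear inequalities of the same kind, with one exception. For $n=2$ in case (b),
$$
D_2(s)\le D_2(s_1)+\int_s^{s_1}(2N_2D_2+D_2^2)\,ds'.
$$
Since $D_2(s_1)=O(\alpha\eta)$ and $\eta\le1+J$, a small $\alpha$ keeps $D_2=O(\eta)$ on all of $[0,s_1]$. This completes the proof of (16).

### C. Conclusion

Bounded susceptibility makes all cumulants integrable, whatever the shape of the potential. For a bath with $\nu\ge\Lambda$, they decay exponentially on the scale $1/\Lambda$, uniformly in the field.

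Conditioning on the path outside an arc acts inside the arc as a field. Local averages and cumulants for such a bath therefore differ from their $\beta=\infty$ values by terms exponentially small in $\beta\Lambda$. The same holds for the free energy. Indeed, its derivative with respect to the bath strength is a local average, and at zero strength the oscillator is gapped.

## IV. Low-frequency self-energy

### A. Flow equation

We switch on the bath modes in order of decreasing $\nu$, adjusting the field so that $\xi$ keeps its final value. This is a flow of the type used in Ref. [14].

An increment $dK$ adds $\frac12\iint(x-\xi)\,dK\,(x-\xi)$ to the exponent. To keep $\xi$ fixed it must be accompanied by a field
$$
-\frac{1}{2g_0}\iint dt\,dt'\,dK(t)\,u_3(0,t,t').
$$
Differentiating $g$ then gives $dg(\omega)=g(\omega)^2dK(\omega)+\frac12\int dt\,dK(t)\,U(\omega;t)$, where
$$
U(\omega;t)=\iint dt_1dt_2\cos\omega(t_1-t_2)\Big[u_4(0,t,t_1,t_2)-\frac{u_3(0,t_1,t_2)}{g_0}\int dt'\,u_3(0,t,t')\Big].
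$$
With $V=U/g(\omega)^2$, Eq. (8) yields the exact relations
$$
d\Sigma(\omega)=-\frac12\int dt\,dK(t)\,V(\omega;t),\tag{18}
$$
$$
\Pi(\omega)=\Pi_{\rm iso}(\omega)-\frac12\int d\mu(\nu)\int dt\,k_\nu(t)\big[V_\nu(\omega;t)-V_\nu(0;t)\big].\tag{19}
$$
Here $V_\nu$ is computed with the modes above $\nu$. The isolated oscillator contributes $\Pi_{\rm iso}$, which is smooth and $O(\omega^2)$.

Put $\hat\nu=\min(\nu,1)$. Bounding or expanding the cosine, and using (14) and (16), we get for $0<\omega\le1$
$$
\int dt\,|V_\nu(\omega;t)-V_\nu(0;t)|\le C\begin{cases}\eta(\omega),&\text{all }\nu,\\ \eta(\hat\nu)\,\omega^2/\hat\nu^2,&\nu\ge\omega/2.\end{cases}\tag{20}
$$
In the second case, subtracting the $\omega^2$ Taylor term leaves $O(\eta(\hat\nu)\,\omega^4/\hat\nu^4)$.

### B. The bath is at most Ohmic

Let $b=\max_{n\ge1}I(\omega_n)/\omega_n$, which is finite at each $T$. For $\omega_1\le\nu\le1$, Eq. (6) gives
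$$
\mu([0,\nu])\le2I(\nu)\le4b\nu,\qquad \eta(\nu)\le C(1+b)\,\nu L(\nu).\tag{21}
$$
Fix $\Lambda_0<1$ and take a Matsubara frequency $0<\omega\le\Lambda_0$. We split (19) into three ranges and use $k_\nu\le\nu/2+T$.

- Modes $\nu<\omega$ contribute at most $C(1+b)^2\omega^3L(\omega)$.
- Modes $\omega\le\nu<\Lambda_0$ contribute at most $C\omega^2(1+b)\int d\mu\,L(\nu)\le C\omega^2(1+b)^2\Lambda_0L(\Lambda_0)$.
- Modes $\nu\ge\Lambda_0$ contribute at most $C\omega^2/\Lambda_0$, because $\eta\le1+J$.

Therefore
$$
\Pi(\omega)\le C\omega^2\big[\Lambda_0^{-1}+(1+b)^2\Lambda_0L(\Lambda_0)\big].\tag{22}
$$
By (8), the self-consistency condition reads
$$
\frac I{J^2}=\overline{g_0-\frac1{1/g_0+I+\Pi}}\;\le\;\overline{\frac{g_0^2I}{1+g_0I}}+\overline{g_0^2\Pi}.\tag{23}
$$
Rearranging the inequality,
$$
\frac{\lambda_RI}{J^2}+I^2\,\overline{\frac{g_0^3}{1+g_0I}}\le\overline{g_0^2\Pi}.
$$
Stability allows us to drop the first term, and $g_0I\le XJ$. Hence $I^2\le C\,\overline\Pi$. For $\omega>\Lambda_0$ we use $I\le J$ instead. Together,
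$$
b^2\le C\Lambda_0^{-2}+C(1+b)^2\Lambda_0L(\Lambda_0).
$$
The constant $C$ depends on neither $b$ nor $\Lambda_0$. Choosing $\Lambda_0$ small proves that $b$ is bounded uniformly in $T$.

### C. Effective mass

Let $\Pi_\Lambda$ be the function $\Pi$ computed with the modes $\nu\ge\Lambda\ge\omega_1$ only. Let $M_\Lambda$ be its $\omega^2$ coefficient. With $b$ bounded, (19)–(21) give, for $|\omega|\le2\Lambda$ and $\omega_1\le\Lambda'<\Lambda$,
$$
\Pi_\Lambda(\omega)=M_\Lambda\omega^2+O(\omega^4L/\Lambda),\qquad \Pi-\Pi_\Lambda=O(\Lambda^3L),\qquad M_\Lambda-M_{\Lambda'}=O(\Lambda L),
$$
where $L=L(\Lambda)$. It follows that $M^*$ is bounded and that
$$
\Pi(\omega_n)=M^*\omega_n^2+O\big(|\omega_n|^3L(\omega_n)\big),\qquad \Pi_\Lambda(\omega)=M^*\omega^2+O(\Lambda^3L).\tag{24}
$$
When $\beta\Lambda\gg1$, the second estimate holds for real $|\omega|\le2\Lambda$. It also survives the application of $\omega\partial_\omega$, by the same Taylor expansion.

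### D. Conclusion

Expanding the equality in (23) now gives
$$
I^2+2B\Delta I-B^2\omega_n^2=O\big(|\omega_n|^3L(\omega_n)\big).\tag{25}
$$
The left side equals $(I-I_*)(I+I_*+2B\Delta)$, and its second factor is at least $B|\omega_n|$. Moreover $M/X\le B^2\le C$. This proves (10).

In the marginal phase, the bath exponent left free in Ref. [1] is thus equal to one. The relation $g\simeq g_0-g_0^2B|\omega|$ that follows is Shiba's [15], and the resulting Ohmic law has the form found in Refs. [6,7]. The regularity of the self-energy assumed there has been derived here.

## V. Low-temperature entropy

### A. Fast and slow modes

Take $\Lambda=T^{1-\delta}$ with $\delta>0$ small, and keep $\Lambda$ fixed in the derivative (7). Split $K=K_f+K_s$ into the modes above and below $\Lambda$. By (21),
$$
w\equiv K_s(\omega=0)=O(\Lambda),\quad k\equiv K_s(t=0)=O(\Lambda^2),\quad |K_s(t)-k|\le C\Lambda^2\min(1,\Lambda|t|).\tag{26}
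$$
The index $f$ refers to the impurity coupled to $K_f$ alone, at the same $\xi$. By Sec. III C, its free energy and cumulants are independent of $T$ up to errors smaller than any power of $T$.

Let $\Gamma=F_{\rm imp}+H\xi$. Its temperature derivative at fixed $\xi$ equals that of $F_{\rm imp}$ at fixed $H$. We expand $\Gamma[K_f+\theta K_s]$ to third order in $\theta$, with Taylor's remainder.

The terms are connected graphs with vertices $u_n$, $n\ge2$, and lines $K_s$. Fixing $\xi$ removes the one-point vertices and adds zero-frequency bridges $-1/g_0$, so every graph contains a loop.

Consider a graph with $r$ lines $K_s$ and $l$ loops. We bound the lines of a spanning tree by $w$, the other lines by $k$, and the vertices by (16). The graph is then $O(\Lambda^{r+l})$. The Taylor remainder has $r=4$ and is $O(\Lambda^5)$, because (16) holds for every $\theta\in[0,1]$.

Only the rings ($l=1$) and the terms with $r=l=2$ survive at order $\Lambda^4$. In the latter, (16) and (26) allow us to replace $K_s(t)$ by $k$, at a cost $O(\Lambda^4\eta)$. With $U_0=\int dt\,U_f(0;t)$,
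$$
\Gamma=\Gamma_f+\frac T2\sum_n\ln\big[1-K_s(\omega_n)g_f(\omega_n)\big]-\frac{U_0k^2}{8}+O(\Lambda^5L).\tag{27}
$$

The error obeys the same bound after applying $T\partial_T$. To see this, rescale $t$ by $\beta$ and $x$ by $\sqrt\beta$, which makes the kinetic term independent of $\beta$. The derivative then has two possible effects. It can replace a line by a kernel obeying the bounds (26), or insert into a vertex an operator of degree at most four in $x$. Such insertions are controlled by (16), whose norm allows coinciding times.

The $k^2$ term has the same order as the final answer, but it can be absorbed. Equation (18) gives
$$
\sigma\equiv\Sigma(0)-\Sigma_f(0)=-\frac{U_0k}{2g_0^2}+O(\Lambda^3L).
$$
Define $\hat g$ by
$$
\frac1{\hat g}=\frac1{g_f}+\sigma=\frac1{g_0}+w+I_f(\omega)+\Pi_\Lambda(\omega).
$$
Replacing $g_f$ by $\hat g$ in the ring sum adds $\frac12\sigma g_0^2k+O(\Lambda^5L)$. At fixed $\sigma$, the temperature derivative of this addition is $-\frac14U_0k\,\partial_Tk$. This is exactly the derivative of $-U_0k^2/8$. As in the Luttinger–Ward theory [16], the entropy is that of rings built on the renormalized propagator.

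Inserting this into (7) gives
$$
\frac SN=-\partial_T\,\frac T2\sum_n\Phi(\omega_n)+O(\Lambda^5L/T),\qquad \Phi(\omega)=\Psi\big(I(\omega),\omega\big)-\Psi\big(w+I_f(\omega),\omega\big),\tag{28}
$$
where
$$
\Psi(z,\omega)=\overline{\ln\big[1/g_0+z+\Pi_\Lambda(\omega)\big]}+\frac{(J^2\chi-z)^2}{2J^2}.
$$
The function $\Phi$ is frozen in (28), so the derivative acts only on the prefactor $T$ and on $\omega_n$.

### B. Cancellation of the linear and quadratic terms

By Poisson summation, a summand that is smooth on the scale $\Lambda$ contributes less than any power of $T/\Lambda$ to (28).

Let $\zeta(\omega)$ be a smooth cutoff, equal to one for $|\omega|\le\Lambda$ and zero for $|\omega|\ge2\Lambda$. The functions $(1-\zeta)\Phi$, $\zeta\Psi(0,\omega)$ and $\zeta\Psi(w+I_f,\omega)$ are all smooth in this sense. We may therefore replace $\Phi$ by $\zeta\,\psi(I,\omega)$, where $\psi(z,\omega)=\Psi(z,\omega)-\Psi(0,\omega)$.

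For $z$ and $\omega$ of order at most $\Lambda$, Eq. (24) gives
$$
\psi=(\overline{g_0}-\chi)\,z+\frac{\lambda_R}{2J^2}z^2+\overline{g_0^3}\Big(\frac{z^3}{3}-B^2\omega^2z\Big)+O(\Lambda^4L).\tag{29}
$$
The same error bound holds after applying $z\partial_z$ or $\omega\partial_\omega$.

The first term would produce a linear entropy, but it vanishes by self-consistency. The second vanishes at marginality. We call the remaining polynomial $\psi_3(z,\omega)$. Its stationary point is $z=I_*(\omega)$.

For any function $f$,
$$
\partial_T\,T\sum_nf(\omega_n)=\sum_n(f+\omega f')(\omega_n).
$$
Here there are $O(\Lambda/T)$ terms, and the one with $n=0$ vanishes. Equation (6) gives $0\le\omega I'\le2I$. Replacing $\psi$ by $\psi_3$ thus costs $O(\Lambda^5L/T)$.

Next we replace $I$ by $I_*$. The slope $I'$ is not fixed by the Matsubara values of $I$. However, it appears only in the combination $\omega I'\,\partial_z\psi_3$, which is $O(\Lambda^4L)$ by (25). By (10), the other terms also change by $O(\Lambda^4L)$. The total cost is again $O(\Lambda^5L/T)$.

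Direct substitution gives
$$
\psi_3(I_*,\omega)=-\tfrac23A\,(\omega^2+\Delta^2)^{3/2}+\text{a polynomial in }\omega .
$$
The polynomial times $\zeta$ is smooth and drops out. By Poisson summation, the thermal part of $T\sum_n\zeta\,(\omega_n^2+\Delta^2)^{3/2}$ comes from the branch cut. Up to negligible terms it equals
$$
\frac2\pi\int_\Delta^\infty d\nu\,(\nu^2-\Delta^2)^{3/2}\,n_B(\nu).
$$
This proves (11), with error $O(T^{4-5\delta}\ln(1/T))$. Setting $\Delta=0$ and using $\int_0^\infty\nu^3n_B\,d\nu=\pi^4T^4/15$ gives (12).

### C. Conclusion

In the marginal phase, each impurity has the entropy $\frac\pi3Bg_0T$ of an Ohmically damped particle, as anticipated from the spin-boson analogy in Ref. [1]. But the bath is made of the same oscillators. The first term of (7) corrects this double counting and subtracts exactly $\frac\pi3B\chi T$.

When $A$ has a limit as $T\to0$, Eq. (12) is the integrated form of
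$$
\frac{C_V}N\simeq\frac{8\pi^3}{15}\,\frac{\big(\overline{g_0^2M^*}\big)^{3/2}}{\big(\overline{g_0^3}\big)^{1/2}}\,T^3 .\tag{30}
$$
As a check, take the semiclassical single-well limit. There $M^*\to M/\hbar^2$ and $g_0\to1/\tilde a$, with $\tilde a$ the curvature at the minimum. Using $J^2\overline{g_0^2}=1$, we recover
$$
\frac{C_V}{N}\simeq\frac{8\pi^3}{15}\,\frac{M^{3/2}}{J^3\sqrt{\overline{\tilde a^{-3}}}}\Big(\frac T\hbar\Big)^3 .
$$
This is the amplitude obtained in Ref. [1] on the RSB-$\omega^2$ line.

## VI. Domain of validity: single and double wells

We now drop hypothesis (NL) and give conditions under which it holds.

### A. An explicit criterion

Let $1/a(\kappa)$ be the static susceptibility of the isolated oscillator in zero field, as $T\to0$. Along the family of baths $\theta K$, Lebowitz's inequality gives $\partial_\theta X\le J^2\chi X^2$. Hence
$$
\frac1X\ge a(\kappa_m)-J^2\chi+o(1).\tag{31}
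$$
Equation (13) and Griffiths' inequality give $a(\kappa)\ge\kappa+\langle x^2\rangle/6>\kappa$. Therefore (NL) holds in two cases.

*(i)* It holds whenever $\kappa_m-J^2\chi\ge0$, that is, in the entire single-well phase, RS or RSB.

*(ii)* By (5), it holds for every stable solution when $J<a(\kappa_m)$, at any $h$.

### B. A glass with double wells

Case *(ii)* contains glassy states with double wells. Take $M=1$, $h=0$, $J=0.3$ and $\kappa\in[0.05,0.1]$.

The pure quartic oscillator has gap $0.598$ [1]. The $f$-sum rule then gives $a(\kappa)\ge a(0)\ge0.598^2>J$, so (NL) holds.

No RS solution is stable at this point. If $q>0$, the Gaussian Poincaré inequality applied to the odd, non-linear function $\xi(H)$ gives $q<J^2q\,\overline{g_0^2}$, so $\lambda_R<0$.

If $q=0$, put $v=1/g_0(\kappa_M,0)$. Then $\chi\ge1/v$, and stability requires $v\ge J$. Equations (13) and (14) imply, as $T\to0$,
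$$
2J\le v+\frac{J^2}v\le\kappa_M+\frac{\langle x^2\rangle}{2}\le\kappa_M+\frac1{4\sqrt J}.
$$
This fails, since the left side is $0.6$ and the right side is below $0.56$.

For a marginal solution, $1/J^2=\overline{g_0^2}\le X\chi$. Combined with (31), this gives $J^2\chi\ge a(\kappa_m)/2>0.17$. Every site thus has $m<0$, and the effective potentials at small $H$ are double wells.

These wells are shallow. Arbitrarily deep ones are covered if $\kappa$ is negative and narrowly distributed. At $h=q=0$, Griffiths' inequality gives $K\ge J^2g_{\rm iso}$, where $g_{\rm iso}$ is the correlation of the isolated oscillator with $\kappa=\kappa_M$.

Switching on a small fraction of this bath raises the susceptibility. The first-order change is an integral of the covariances of $x(0)x(t)$ and $x(s)x(s')$. These are non-negative, and strictly positive near $(s,s')=(0,t)$. The second-order change is bounded by (16).

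Hence $g_0\ge(1+c)/a(\kappa_M)$ for $J\ge a(\kappa_M)/2$, with $0<c\le1$ independent of $T$ and $\kappa_m$. For $\kappa_m$ close to $\kappa_M$, the window
$$
\frac{a(\kappa_M)}{1+c}<J<a(\kappa_m)
$$
is non-empty. In it no RS solution is stable, and (NL) holds.

### C. Equivalence with a breakpoint of order $T$

Consider a fullRSB solution that is marginal on an interval ending at $q_M$. Suppose that $q_M$ stays bounded away from zero, and let $y_M$ be the Parisi breakpoint. We show that **(NL) holds if and only if $\beta y_M$ is bounded.**

Differentiating the marginality condition with (15) gives the standard relation [17]
$$
\overline{(\partial_Hg_0)^2}=2\beta y_M\,\overline{g_0^3}.\tag{32}
$$
Under (NL), the left side is bounded by (16) and $\overline{g_0^3}\ge c$. So $\beta y_M$ is bounded.

Conversely, suppose that $\beta y_M\le C$. The moment estimate of Sec. II C, started from any point $(q,H)$, bounds the drift in (3) by $C(1+|H|^{1/3})$. By Girsanov's formula, the density of $H$ on $[-1,1]$ then lies between two positive constants, uniformly in $\kappa$.

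GHS gives $g_0\le\xi/H\le C$ for $|H|\ge1$. Also $\int_{-1}^1g_0\,dH=2\xi(1)\le C$. Put $X_\kappa=g_0(\kappa,0)$. Integrating $\partial_Hg_0^{3/2}$ and using the Cauchy–Schwarz inequality, we find
$$
X_\kappa^3\le C+C\int_{-1}^1(\partial_Hg_0)^2dH,\qquad \int_{-1}^1g_0^3\,dH\le CX_\kappa^2 .
$$
With (32), these give $\int X_\kappa^3\,d\kappa\le C+C\int X_\kappa^2\,d\kappa$. By Hölder's inequality, $\int X_\kappa^3\,d\kappa$ is bounded.

Finally, Lebowitz's inequality gives $\partial_\kappa X_\kappa^{-1}\le1$, so that
$$
\int X_\kappa^3\,d\kappa\ge\frac12\big[X^2-(\kappa_M-\kappa_m)^{-2}\big].
$$
Hence $X$ is bounded.

### D. Conclusion

For marginal solutions, the cubic law requires no further assumption in the single-well phase or for $J<a(\kappa_m)$. Elsewhere in the fullRSB phase with $q_M$ bounded away from zero, it can fail only if $\beta y_M$ is unbounded as $T\to0$ at fixed $\hbar$.

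## VII. Concluding discussion

We have obtained the leading low-temperature entropy of the quantum KHGPS model from its full impurity problem. Within the domain of Sec. VI, Debye's law is exact at arbitrary $\hbar$, once the classical curvatures and the bare mass are replaced by $1/g_0$ and $M^*$. Double wells change the amplitude but not the exponent. This extends the mechanism of Refs. [4,5] to an impurity that is not Gaussian, and supplies the amplitude beyond lowest order.

The variational linear law of Ref. [1] was computed in a regime where the RS replicon is negative. A standard stability argument [18] shows why this matters. A two-level system with wells a distance $d$ apart and splitting below $T$ has $g_0\gtrsim\beta d^2$. By (5), such sites form at most a fraction $O(T^2/J^2d^4)$ of the system. A flat density of splittings would require a fraction of order $T$.

Our result has three limits.

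*(i)* We have not proved that $\beta y_M$ is bounded in the whole glass phase. In particular, the small-$\hbar$ regime with $\kappa_m>0$ and deep interaction-induced wells is covered only under this condition. The analogous property is found in the TFSK model, where $\beta y_M\approx0.5/\Gamma$ deep in the glass, $\Gamma$ being the transverse field [7]. This is evidence for the condition, not a proof.

*(ii)* Our constants grow with $X$, which should be large when tunneling is weak. The cubic regime may then begin at a very low temperature, and we do not describe the crossovers above it.

*(iii)* The semiclassical $T^5$ law of Ref. [1] on the RSB-$\omega^4$ line is smaller than the error term in (11), so our formula neither confirms nor excludes it.

Removing the first limit amounts to showing that the glass cannot localize its own double wells. By Sec. VI C, this is a question about a single static quantity, the Parisi breakpoint.
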